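\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Sb}{\mathbf S}
\newcommand{\St}{\mathcal S}
\newcommand{\Sxy}{\mathcal S_{x,y}}
\newcommand{\Co}{\mathcal C}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dx}{\langle\nabla_x\rangle^{\frac12}}
\newcommand{\dy}{\langle\nabla_y\rangle^{\frac12}}

\begin{document}

\title[A short proof of global estimates for HFB]
{A short proof of the global uniform in $N$ estimates for the Hartree--Fock--Bogoliubov system in the Gross--Pitaevskii regime}
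\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hartree--Fock--Bogoliubov, Gross--Pitaevskii, Strichartz estimates}
\subjclass[2020]{35Q55, 35Q40}

\begin{abstract}
We give a short proof of Huang's global Strichartz bounds, uniform in $N$, for the Hartree--Fock--Bogoliubov system with a small interaction $N^2v(N(x-y))$ and data of bounded energy. A factorization of the density matrices reduces the control of the coefficients to the small data argument for the cubic Schr\"odinger equation. The singular potential is then handled by one commutator identity for the zero energy scattering solution. We obtain a full derivative in either variable, in place of half a derivative in each, under fewer assumptions on $v$.
\end{abstract}

\maketitle

\section{Introduction}

A gas of $N$ bosons in $\R^3$, in the Gross--Pitaevskii regime, evolves according to
\[
\Big(\frac1i\partial_t-\sum_{j}\Delta_{x_j}+\frac1N\sum_{j<l}V_N(x_j-x_l)\Big)\psi_N=0,
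\qquad V_N(x)=N^3v(Nx).
\]
Erd\H os, Schlein and Yau \cite{ESY} showed that a condensate follows the Gross--Pitaevskii equation as $N\to\infty$, and Benedikter, de Oliveira and Schlein \cite{BOS} obtained a rate of convergence. The Hartree--Fock--Bogoliubov (HFB) system is a finer model, which couples the condensate $\phi(t,x)$ to a symmetric pair excitation kernel $k(t,x,y)$. It was derived by Grillakis and Machedon \cite{GM} and by Bach, Breteaux, Chen, Fr\"ohlich and Sigal \cite{BBCFS}. Global Sobolev bounds for it, uniform in $N$, were proved in \cite{CGMZ}. Global Strichartz bounds followed in \cite{CDGMZ} for the potentials $N^{3\beta}v(N^\beta x)$ with $\beta<1$, and Huang \cite{H} reached the critical case $\beta=1$ for small $v$. Our purpose is to give a simpler proof of Huang's theorem.

We identify kernels with operators and write $\circ$ for composition. Set
\[
\sh(k)=k+\tfrac1{3!}k\circ\bar k\circ k+\cdots,\qquad
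\ch(k)=1+\tfrac1{2!}\bar k\circ k+\cdots .
\]
The density matrices are $\Gamma=\Gamma_c+\Gamma_p$ and $\Lambda=\Lambda_c+\Lambda_p$, where
\[
\Gamma_c=\bar\phi\otimes\phi,\quad \Lambda_c=\phi\otimes\phi,\quad
\Gamma_p=\tfrac1N\overline{\sh(k)}\circ\sh(k),\quad \Lambda_p=\tfrac1{2N}\sh(2k).
\]
Let $\rho(t,x)=\Gamma(t,x,x)$. For a kernel $F$, let $V_NF$ be the kernel $V_N(x-y)F(x,y)$. Put
\begin{gather*}
B=V_N*\rho+V_N\bar\Gamma,\qquad K=V_N\Lambda,\\
\Sb=\tfrac1i\partial_t-\Delta_x-\Delta_y,\qquad \Sb_\pm=\tfrac1i\partial_t-\Delta_x+\Delta_y,
\end{gather*}
where $V_N*\rho$ acts by multiplication. The HFB system reads
\begin{align}
(\tfrac1i\partial_t-\Delta)\phi&=G_0:=-(V_N*\rho)\phi-(V_N\bar\Gamma_p)\circ\phi-(V_N\Lambda_p)\circ\bar\phi,\label{phi}\\
\Sb\Lambda_p+\tfrac1NV_N\Lambda&=G_1:=-B\circ\Lambda_p-\Lambda_p\circ\bar B-K\circ\Gamma_p-\bar\Gamma_p\circ K,\label{lam}\\
\Sb_\pm\bar\Gamma_p&=G_2:=-B\circ\bar\Gamma_p+\bar\Gamma_p\circ B-K\circ\bar\Lambda_p+\Lambda_p\circ\bar K.\label{gam}
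\end{align}
The equations for $\Lambda_c$ and $\Gamma_c$ follow from \eqref{phi}. This is the system of \cite{CGMZ,CDGMZ,H}, with the signs of \cite{CGMZ}.\footnote{In the arXiv version of \cite{H}, the last term of \eqref{phi} has the opposite sign, and $\Sb_\pm$ is applied to $\Gamma$ instead of $\bar\Gamma$. Comparison with the equation for $\Lambda_c$ given there shows that these are misprints.} By a solution we mean one with $\phi\in C(\R;H^1(\R^3))$ and $\sh(k)\in C(\R;H^1(\R^6))$, with no uniformity in $N$ assumed. This includes the smooth solutions considered in \cite{H}.

The mass and the energy per particle are
\begin{align*}
\tr\Gamma&=\|\phi\|_{L^2}^2+\tfrac1N\|\sh(k)\|_{L^2}^2,\\
E&=\|\nabla\phi\|_{L^2}^2+\tfrac1N\|\nabla_x\sh(k)\|_{L^2}^2\\
&\quad+\frac12\int V_N(x-y)\big(|\Lambda|^2+|\Gamma|^2+\rho(x)\rho(y)-2|\phi(x)|^2|\phi(y)|^2\big)\,dx\,dy.
\end{align*}
Both are conserved, but we use them only at $t=0$, where we assume
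\begin{equation}\label{data}
\tr\Gamma(0)\le C_0,\qquad E(0)\le C_0.
\end{equation}
Our hypothesis on the potential is
\begin{equation}\label{pot}
v\text{ is Schwartz, even and nonnegative},\qquad \sup_{1\le p\le\infty}\|v\|_{L^p}\le\e .
\end{equation}
The results are stated in the partial Strichartz norm
\[
\|F\|_{\Sxy}=\sup_{(p,q)}\|F\|_{L^p_tL^q_xL^2_y}+\sup_{(p,q)}\|F\|_{L^p_tL^q_yL^2_x},
\]
where $(p,q)$ runs over the admissible pairs: $\frac2p+\frac3q=\frac32$, $2\le p\le\infty$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $N\ge1$, and consider a solution of \eqref{phi}--\eqref{gam} for which \eqref{data} and \eqref{pot} hold with $\e(1+C_0)\le c$. Then each $F\in\{\Lambda,\Lambda_c,\Lambda_p,\Gamma,\Gamma_c,\Gamma_p\}$ satisfies, globally in time,
\begin{equation}\label{half}
\|\dx\dy F\|_{\Sxy}\le C,
\end{equation}
where $C$ depends only on $C_0$. In fact,
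\begin{equation}\label{full}
\|F\|_{\Sxy}+\|\nabla_xF\|_{\Sxy}+\|\nabla_yF\|_{\Sxy}\le C.
\end{equation}
\end{theorem}

The same method bounds the pair excitations without the factor $1/N$.

\begin{theorem}\label{second}
In the setting of Theorem~\ref{main}, suppose also that at $t=0$ we have $\|\sh(2k)\|_{L^2}+\|\overline{\sh(k)}\circ\sh(k)\|_{L^2}\le C_1$. Then
\[
\|\sh(2k)\|_{\Sxy}+\|\overline{\sh(k)}\circ\sh(k)\|_{\Sxy}\le C(C_0,C_1).
\]
\end{theorem}

\begin{corollary}\label{cond}
In the setting of Theorem~\ref{main}, $\|\langle\nabla\rangle^{\frac12}\phi\|_{L^p_tL^q_x}\le C(C_0)$ for all admissible $(p,q)$.
\end{corollary}

\begin{remark}
Estimate \eqref{half} is the main theorem of \cite{H}, and Theorem~\ref{second} and Corollary~\ref{cond} are the other two results stated in its introduction. There too $\e$ is small depending on $C_0$. In addition, $v$ is assumed there to be radial and nonincreasing, with $\hat v$ supported in the unit ball.
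\end{remark}

The difficulty comes from the potential $w=V_N/N$ in \eqref{lam}. It is small in the critical space $L^{3/2}$, but its gradient has size $N$ there. In \cite{H}, following \cite{CDGMZ}, one applies $\dx\dy$ to the equation. The resulting singular terms are controlled by means of the time derivative $|\partial_t|^{1/4}$, frequency localized collapsing norms, and a case analysis in space-time frequency. The nonlinear terms also require an a priori bound derived from an interaction Morawetz inequality. We replace all of this by two observations.

First, let $f$ be the zero energy scattering solution for $w$. The operator $f\nabla f^{-1}$ commutes with $\Sb+w$ up to a potential that is again small in $L^{3/2}$, and it is equivalent to $\nabla$ in the norm $\Sxy$. This gives a linear estimate in $H^1(\R^6)$.

Second, to use that estimate we need one derivative of $\Lambda$ and $\Gamma$ along the diagonal $x=y$. We obtain it by writing $\bar\Gamma_p=u\circ u^*$ and $\Lambda_p=u\circ r^*+N^{-1/2}u$, where $u$ and $r$ solve Schr\"odinger equations. The derivative along the diagonal commutes with $V_N$. Products restrict to the diagonal by the Cauchy--Schwarz inequality. In the one remaining term, the factor $N^{-1/2}$ cancels the growth of $\|V_N\|_{L^{6/5}}$.

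Both devices have a history. Division by $f$ is central in \cite{ESY}, and Chen and Holmer \cite{CH} combine it with endpoint Strichartz estimates for the BBGKY hierarchy. The commutator identity is the classical intertwining relation for the Witten Laplacian \cite{W}. The equations for $u$ and $r$ are a form of the Bogoliubov--de Gennes equations, and rest on the matrix formulation of HFB found in \cite{GM,BBCFS}. Our contribution is to show that these two devices suffice for Theorem~\ref{main}. Apart from textbook inequalities, the only result we quote is the abstract Strichartz theorem of Keel and Tao.

Section~2 fixes notation and states the linear estimate. Section~3 treats the free equation, and Section~4 proves the linear estimate. Theorem~\ref{main}, Theorem~\ref{second} and Corollary~\ref{cond} are proved in Sections~5, 6 and~7.

\section{Notation and statement of the linear estimate}

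Implicit constants in $\ls$ are absolute. Time norms are taken over $I=[-T,T]$, and no bound will depend on $T$. For a kernel $F(x,y)$ we write
\[
\nabla=(\nabla_x,\nabla_y),\qquad \nabla_+=\nabla_x+\nabla_y,\qquad DF=(F,\nabla F),\qquad D_+F=(F,\nabla_+F).
\]
Note that $D_+$ commutes with multiplication by functions of $x-y$. By H\"older's inequality we may, and from now on do, replace the norm of $\Sxy$ by the equivalent norm
\[
\|F\|_{\Sxy}=\|F\|_{L^\infty_tL^2}+\|F\|_{L^2_tL^6_xL^2_y}+\|F\|_{L^2_tL^6_yL^2_x}.
\]
Set $\|F\|_{L^q_{x-y}L^2}=\|F(x,x-z)\|_{L^q_zL^2_x}$, and likewise for the Lorentz spaces $L^{q,2}$. Define
\[
\|F\|_{\St}=\|F\|_{\Sxy}+\|F\|_{L^2_tL^{6,2}_{x-y}L^2},\qquad
\|F\|_{\St'}=\|F\|_{L^2_tL^{6/5,2}_{x-y}L^2}.
\]
We have $L^{6,2}\subset L^6$, $L^{6/5}\subset L^{6/5,2}$ and $L^{3/2}\subset L^{3/2,\infty}$. H\"older's inequality in Lorentz spaces gives
\begin{equation}\label{holder}
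\|m(x-y)F\|_{\St'}\ls\|m\|_{L^{3/2,\infty}}\|F\|_{\St}.
\end{equation}
The Lorentz refinement is needed only in Section~6. For a function $\phi(t,x)$ we put $D\phi=(\phi,\nabla\phi)$ and $\|\phi\|_{\St}=\|\phi\|_{L^\infty_tL^2}+\|\phi\|_{L^2_tL^6}$.

Let $w=V_N/N$. By scaling, \eqref{pot} implies
\begin{equation}\label{scale}
\|V_N\|_{L^1}\le\e,\qquad N^{-1/2}\|V_N\|_{L^{6/5}}\le\e,\qquad \|w\|_{L^{3/2}}\le\e.
\end{equation}

\begin{theorem}\label{linear}
Assume \eqref{pot} with $\e$ below an absolute constant. If $\Lambda\in C(I;H^1(\R^6))$ solves $\Sb\Lambda+w(x-y)\Lambda=G$, then
\[
\|D\Lambda\|_{\Sxy}\ls\|\Lambda(0)\|_{H^1}+\|G\|_{L^1_tH^1}.
\]
\end{theorem}

\begin{remark}
The linear and collapsing estimates of \cite{H} allow rougher data, with only $\dx\dy\Lambda(0)\in L^2$. We neither use nor reprove them. Theorem~\ref{linear} is enough here because \eqref{data} bounds $\Lambda(0)$ in $H^1$.
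\end{remark}

\section{Preliminary estimates for the free Schr\"odinger equation}

We quote \cite[Theorem 10.1]{KT} in the case $B_0=L^2(\Omega;\mathfrak h)$, $B_1=L^1(\Omega;\mathfrak h)$, $\sigma=\frac32$, $\theta=\frac23$, where $(B_0,B_1)_{\theta,2}=L^{6/5,2}(\Omega;\mathfrak h)$.

\begin{theorem}[Keel--Tao]\label{kt}
Let $H$ and $\mathfrak h$ be Hilbert spaces and $\Omega$ a $\sigma$-finite measure space. Suppose that $U(t):H\to L^2(\Omega;\mathfrak h)$ is uniformly bounded, and that $U(t)U(s)^*$ maps $L^1(\Omega;\mathfrak h)$ to $L^\infty(\Omega;\mathfrak h)$ with norm $\ls|t-s|^{-3/2}$. Then $\|U(t)g\|_{L^2_tL^{6,2}}\ls\|g\|_H$, and
\[
\Big\|\int U(s)^*F(s)\,ds\Big\|_H+\Big\|\int_{s<t}U(t)U(s)^*F(s)\,ds\Big\|_{L^2_tL^{6,2}}\ls\|F\|_{L^2_tL^{6/5,2}}.
\]
\end{theorem}

The following estimates in mixed coordinates are essentially those of \cite{CGMZ}; see also \cite{Hong}. We include a proof.

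\begin{lemma}\label{str}
Let $u\in C(I;L^2(\R^6))$.
\begin{enumerate}
\item[(a)] If $\Sb u=F+G$, then $\|u\|_{\St}\ls\|u(0)\|_{L^2}+\|F\|_{\St'}+\|G\|_{L^1_tL^2}$.
\item[(b)] If $\Sb_\pm u=G$, then $\|u\|_{\Sxy}\ls\|u(0)\|_{L^2}+\|G\|_{L^1_tL^2}$.
\end{enumerate}
Likewise $\|\phi\|_{\St}\ls\|\phi(0)\|_{L^2}+\|(\frac1i\partial_t-\Delta)\phi\|_{L^1_tL^2}$ on $\R^3$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_x+\Delta_y$. For $g=g(x,y)$, the explicit kernel of $e^{it\Delta_x}$ gives
\[
|e^{it\Delta_x}g(x,y)|\ls|t|^{-3/2}\int|g(x',y)|\,dx'=|t|^{-3/2}\int|g(y+z,y)|\,dz.
\]
Take the $L^2_y$ norm, which $e^{it\Delta_y}$ preserves, and use Minkowski's inequality:
\[
\|e^{it\Delta}g\|_{L^\infty_xL^2_y}\ls|t|^{-3/2}\min\big\{\|g\|_{L^1_xL^2_y},\,\|g\|_{L^1_{x-y}L^2}\big\}.
\]
The same two bounds hold for $\|e^{it\Delta}g\|_{L^\infty_{x-y}L^2}$. Indeed, one is the dual of the second bound above, and the other is the first bound above in the coordinates $(x\mp y)/\sqrt2$.

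Let $\Omega$ be the disjoint union of two copies of $\R^3$, and let $\mathfrak h=L^2(\R^3)$. Define $Jg$ to be $x\mapsto g(x,\cdot)$ on the first copy and $z\mapsto g(\cdot,\cdot-z)$ on the second. The four bounds just proved say that $U(t)=Je^{it\Delta}$ satisfies the hypotheses of Theorem~\ref{kt}. Apply that theorem with $F$ placed on the second copy, and then again with $x$ and $y$ exchanged. This gives (a) when $G=0$. The term $G$ is handled by Duhamel's formula and Minkowski's inequality.

For (b), note that $e^{it(\Delta_x-\Delta_y)}g$ has the same $L^2_y$ norm as $e^{it\Delta}g$ at each $x$, and the same $L^2_x$ norm as $e^{-it\Delta}g$ at each $y$. So the homogeneous estimate follows from (a), and $G$ is treated as before. The last assertion is the usual endpoint Strichartz estimate.
\end{proof}

Fractional derivatives enter only through the next lemma, which shows that \eqref{full} implies \eqref{half}.

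\begin{lemma}\label{mult}
$\|\dx\dy F\|_{\Sxy}\ls\|DF\|_{\Sxy}$.
\end{lemma}

\begin{proof}
Let $(\xi,\eta)$ be dual to $(x,y)$ and let $\zeta=(1,\xi,\eta)\in\R^7$. Then
\[
\langle\xi\rangle^{\frac12}\langle\eta\rangle^{\frac12}=\sum_jm_j\zeta_j,\qquad
m_j=\langle\xi\rangle^{\frac12}\langle\eta\rangle^{\frac12}\zeta_j|\zeta|^{-2}.
\]
Since $|\zeta|\ge\max(\langle\xi\rangle,\langle\eta\rangle)$, we have $\sup_\eta|\partial_\xi^\alpha m_j|\le C_\alpha\langle\xi\rangle^{-|\alpha|}$ for every $\alpha$. Regard $m_j(\xi,\cdot)$ as a multiplication operator on $L^2_\eta$. Mikhlin's theorem for Hilbert space valued functions \cite[Theorem 6.1.6]{BL} states that a symbol with these bounds is a multiplier on $L^q_xL^2_y$ for $1<q<\infty$. Use $q=2$ and $q=6$, and then exchange $x$ and $y$.
\end{proof}

\section{Proof of Theorem~\ref{linear}}

We begin with the standard construction of the scattering solution.

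\begin{lemma}\label{scat}
For small $\e$ there is a smooth function $f$ on $\R^3$, with bounded derivatives for each fixed $N$, such that $2\Delta f=wf$, $\frac12\le f\le2$, and
\begin{gather}
|1-f|\ls|\cdot|^{-1}*w,\qquad|\nabla f|\ls|\cdot|^{-2}*w,\label{fpoint}\\
\|\nabla f\|_{L^3}+\|\nabla^2f\|_{L^{3/2}}\ls\e.\label{fnorm}
\end{gather}
\end{lemma}

\begin{proof}
By scaling, $\||\cdot|^{-1}*w\|_{L^\infty}=\||\cdot|^{-1}*v\|_{L^\infty}\ls\e$. Hence the equation
\[
f=1-\frac1{8\pi|\cdot|}*(wf)
\]
can be solved by contraction in $L^\infty$, with $\|f-1\|_{L^\infty}\ls\e$. It gives $2\Delta f=wf$ and \eqref{fpoint}. Differentiating it repeatedly shows that all derivatives of $f$ are bounded. Since $\|wf\|_{L^{3/2}}\le2\e$, the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities give \eqref{fnorm}.
\end{proof}

From now on we regard $f=f(x-y)$ and $w=w(x-y)$ as functions on $\R^6$. Then $\Delta f=wf$ with $\Delta=\Delta_x+\Delta_y$. Define
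\[
b=\nabla\log f,\qquad A=f\nabla f^{-1}=\nabla-b.
\]
By \eqref{fnorm}, as functions of $x-y\in\R^3$,
\begin{equation}\label{bnorm}
\|b\|_{L^3}+\|\nabla b\|_{L^{3/2}}\ls\e.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $F\in H^1(\R^6)$. For almost every $x$, the inequalities of H\"older and Sobolev in the variable $y$ give $\|bF\|_{L^2_y}\ls\e\|\nabla_yF\|_{L^2_y}$. So for small $\e$,
\begin{equation}\label{equiv}
\tfrac12\|\nabla F(x,\cdot)\|_{L^2}\le\|AF(x,\cdot)\|_{L^2}\le2\|\nabla F(x,\cdot)\|_{L^2}.
\end{equation}
The same holds with $x$ and $y$ exchanged. It therefore suffices to prove
\begin{equation}\label{Abound}
\|\Lambda\|_{\St}+\|A\Lambda\|_{\St}\ls\|\Lambda(0)\|_{H^1}+\|G\|_{L^1_tH^1}.
\end{equation}

The equation for $f$ says that $w=\operatorname{div}b+|b|^2$. As $b$ is a gradient, it follows that $\partial_jw=\Delta b_j+2b\cdot\nabla b_j$ for $1\le j\le6$. Hence
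\[
[A_j,\Sb+w]=\partial_jw-\Delta b_j-2\nabla b_j\cdot\nabla=-2\nabla b_j\cdot A.
\]
The derivative of $w$ has cancelled, and we are left with the closed system
\[
\Sb\Lambda=G-w\Lambda,\qquad \Sb A_j\Lambda=A_jG-wA_j\Lambda+2\nabla b_j\cdot A\Lambda.
\]
We may assume $G\in L^1_tH^1$. For fixed $N$ the right sides then lie in $L^1(I;L^2)$, so the left side of \eqref{Abound} is finite by Lemma~\ref{str}(a). Now apply that lemma again, this time with the potential terms in $\St'$. By \eqref{holder}, \eqref{scale}, \eqref{bnorm} and \eqref{equiv},
\[
\|\Lambda\|_{\St}+\|A\Lambda\|_{\St}\ls\|\Lambda(0)\|_{H^1}+\|G\|_{L^1_tH^1}+\e\big(\|\Lambda\|_{\St}+\|A\Lambda\|_{\St}\big).
\]
Absorbing the last term proves \eqref{Abound}.
\end{proof}

\section{Estimates for the nonlinear system}

Fix a solution as in Theorem~\ref{main}. The power series give
\begin{equation}\label{hyp}
\sh(2k)=2\sh(k)\circ\ch(k),\qquad \ch(k)=\big(1+\overline{\sh(k)}\circ\sh(k)\big)^{1/2}.
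\end{equation}
Since $\Lambda_p$ is symmetric, it follows that $\Lambda_p\in C(\R;H^1)$. Also $\Gamma_p\in C(\R;H^1)$ and $\rho\in C(\R;L^1)$. Thus, for fixed $N$, composition on either side with $B$, $K$ or their conjugates is bounded on $L^2(\R^6)$ and on $H^1(\R^6)$, and is continuous in $t$. By Lemma~\ref{str}, the Strichartz norms that we absorb below are therefore finite on $I$. Note also that $B^*=B$ and $K^*=\bar K$, because $v$ is real and even.

We first factor the pair densities.

\begin{lemma}\label{factor}
There are $u,r\in C(\R;H^1(\R^6))$ such that
\begin{equation}\label{fac}
\bar\Gamma_p=u\circ u^*,\qquad\Lambda_p=u\circ r^*+N^{-1/2}u,
\end{equation}
and
\begin{align}
\Sb u&=-B\circ u-u\circ\bar B-K\circ r-N^{-1/2}K,\label{u}\\
\Sb_\pm\bar r&=-B\circ\bar r+\bar r\circ B-K\circ\bar u.\label{r}
\end{align}
Moreover,
\begin{equation}\label{init}
\|\phi(0)\|_{H^1}+\|u(0)\|_{H^1}+\|r(0)\|_{H^1}\ls C_0^{1/2}.
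\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_c$ and $\rho_p$ be the diagonals of $\Gamma_c$ and $\Gamma_p$. By Cauchy--Schwarz, $|\Gamma_p|^2\le\rho_p(x)\rho_p(y)$, so $2|\Gamma_c||\Gamma_p|\le\rho_c(x)\rho_p(y)+\rho_p(x)\rho_c(y)$. Expanding, we get
\[
|\Gamma|^2+\rho(x)\rho(y)\ge2\rho_c(x)\rho_c(y).
\]
So the potential energy is nonnegative, and the kinetic energy at $t=0$ is at most $C_0$. Set
\[
u(0)=N^{-1/2}\sh(k(0)),\qquad r(0)=N^{-1/2}\big(\ch(k(0))-1\big).
\]
Then \eqref{init} holds for $\phi$ and $u$. The operator $r(0)$ is self-adjoint, and $r(0)^2\le\Gamma_p(0)$ because $(s-1)^2\le s^2-1$ for $s\ge1$. Hence
\[
\|r(0)\|_{H^1}^2\le2\tr\big(\langle\nabla\rangle r(0)^2\langle\nabla\rangle\big)\le2\tr\big(\langle\nabla\rangle\Gamma_p(0)\langle\nabla\rangle\big)\le4C_0.
\]

With $B$ and $K$ given, \eqref{u}--\eqref{r} is a linear system. It is a bounded perturbation of the free one on $H^1$, with a source in $C(\R;H^1)$. Let $(u,r)\in C(\R;H^1)\cap C^1(\R;H^{-1})$ be its solution with the above data.

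To prove \eqref{fac}, put $h=-\Delta+B$ and, omitting the symbol $\circ$,
\[
\mathcal H=\begin{pmatrix}h&K\\-\bar K&-\bar h\end{pmatrix},\qquad
M=\begin{pmatrix}\bar\Gamma_p&\Lambda_p\\ \bar\Lambda_p&N^{-1}+\Gamma_p\end{pmatrix},\qquad
W=\begin{pmatrix}u\\N^{-1/2}+r\end{pmatrix}.
\]
Equations \eqref{lam}, \eqref{gam} and their conjugates are the four entries of
\begin{equation}\label{matrix}
\tfrac1i\partial_tM+\mathcal HM-M\mathcal H^*=0.
\end{equation}
Equations \eqref{u} and \eqref{r} say that $\frac1i\partial_tW+\mathcal HW+W\bar h=0$. Since $\bar h$ is self-adjoint, the two terms $W\bar hW^*$ in the derivative of $WW^*$ cancel. So $WW^*$ also solves \eqref{matrix}, and $WW^*=M$ at $t=0$ by \eqref{hyp}. The entries of $M-WW^*$ lie in $C(\R;L^2(\R^6))$ and solve a homogeneous linear Schr\"odinger system with bounded coefficients and zero data. By Gronwall's inequality $M=WW^*$. The first row of this identity is \eqref{fac}.
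\end{proof}

Next we estimate products. For a kernel $P$ and a multiplication operator $m=m(t,x)$, define the coefficient norms
\[
\|P\|_{\Co}=\|D_+P\|_{L^2_tL^1_{x-y}L^2},\qquad\|m\|_{\Co}=\|m\|_{L^2_tH^1}.
\]
They are invariant under conjugation and transposition.

\begin{lemma}\label{prod}
{\rm(a)} Let $P$ be a kernel or a multiplication operator, and let $\partial$ be any of $1$, $D_+$, $D$. Then
\[
\|\partial(P\circ F)\|_{L^1_tL^2}+\|\partial(F\circ P)\|_{L^1_tL^2}\ls\|P\|_{\Co}\|\partial F\|_{\Sxy}.
\]
Likewise $\|P\circ\phi\|_{L^1_tH^1}\ls\|P\|_{\Co}\|D\phi\|_{\St}$.

{\rm(b)} If $Q=F_1\circ F_2^*$, then
\[
\|D_+Q\|_{L^2_tL^\infty_{x-y}L^2}+\|Q(t,x,x)\|_{L^2_tH^1}\ls\|D_+F_1\|_{\Sxy}\|D_+F_2\|_{\Sxy}.
\]
If $Q=\phi_1\otimes\bar\phi_2$, the same holds with $\|D\phi_1\|_{\St}\|D\phi_2\|_{\St}$ on the right.
\end{lemma}

\begin{proof}
The $L^2$ valued function $x\mapsto F(x,x+\cdot)$ has gradient $(\nabla_+F)(x,x+\cdot)$. So the embedding $W^{1,6}(\R^3)\subset L^\infty$ gives
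\begin{equation}\label{morrey}
\|F\|_{L^\infty_xL^2_y}\ls\|D_+F\|_{L^6_xL^2_y}.
\end{equation}
This is an instance of the ``Sobolev at an angle'' inequality of \cite{CDGMZ}.

(a) By transposition it is enough to treat $P\circ F$. Write
\[
(P\circ F)(x,y)=\int a_z(x)F(x-z,y)\,dz,\qquad a_z(x)=P(x,x-z).
\]
The derivative $\nabla_y$ falls only on $F$, while $\nabla_x$ and $\nabla_+$ may also fall on $a_z$. Thus, for fixed $t$ and $z$,
\begin{align*}
\|\partial(a_z(x)F(x-z,y))\|_{L^2}
&\ls\|a_z\|_{L^3}\|\partial F\|_{L^6_xL^2_y}+\|\nabla a_z\|_{L^2}\|F\|_{L^\infty_xL^2_y}\\
&\ls\|a_z\|_{H^1}\|\partial F\|_{L^6_xL^2_y}.
\end{align*}
Here the term with $\nabla a_z$ is absent if $\partial=1$, and is handled by \eqref{morrey} otherwise. Note that $\nabla a_z(x)=(\nabla_+P)(x,x-z)$. Integrate in $z$ and use Cauchy--Schwarz in $t$. For a multiplication operator $m$, use the same bound with $z=0$ and $a_0=m$.

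(b) We have $Q(x,x-z)=\int F_1(x,x+s)\overline{F_2(x-z,x+s)}\,ds$. Differentiating in $x$ applies $\nabla_+$ to one of the factors. By Cauchy--Schwarz in $s$, for every $z$, including $z=0$,
\[
\|Q(x,x-z)\|_{H^1_x}\ls\|D_+F_1\|_{L^2}\|F_2\|_{L^\infty_xL^2_y}+\|F_1\|_{L^\infty_xL^2_y}\|D_+F_2\|_{L^2}.
\]
Now use \eqref{morrey} and take the $L^2_t$ norm.

For functions of $x$ alone, omit the variables $y$ and $s$ in these arguments.
\end{proof}

We can now bound all the coefficients of the system. Let
\begin{align*}
X&=\|D\phi\|_{\St}+\|D_+u\|_{\St}+\|D_+r\|_{\Sxy},\\
\delta&=\|V_N*\rho\|_{\Co}+\|V_N\Gamma_c\|_{\Co}+\|V_N\Gamma_p\|_{\Co}+\|V_N\Lambda_c\|_{\Co}+\|V_N\Lambda_p\|_{\Co}.
\end{align*}

\begin{proposition}\label{coef}
If $c$ is small enough, then $X\ls C_0^{1/2}$ and $\delta\ls\e(1+C_0)\le c$.
\end{proposition}

\begin{proof}
Let $Q$ be one of $\Gamma_c$, $\Lambda_c$, $\bar\Gamma_p=u\circ u^*$ and $u\circ r^*$. Lemma~\ref{prod}(b) gives
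\[
\|D_+Q\|_{L^2_tL^\infty_{x-y}L^2}+\|\rho\|_{L^2_tH^1}\ls X^2.
\]
Recall that $D_+$ commutes with $V_N(x-y)$. By \eqref{scale} and the inequalities of Young and H\"older,
\begin{align*}
\|V_N*\rho\|_{\Co}+\|V_NQ\|_{\Co}&\ls\|V_N\|_{L^1}X^2\le\e X^2,\\
\|N^{-1/2}V_Nu\|_{\Co}&\ls N^{-1/2}\|V_N\|_{L^{6/5}}\|D_+u\|_{\St}\le\e X,\\
\|N^{-1/2}V_ND_+Q\|_{\St'}&\ls N^{-1/2}\|V_N\|_{L^{6/5}}X^2\le\e X^2,\\
\|N^{-1}V_ND_+u\|_{\St'}&\ls\|w\|_{L^{3/2}}\|D_+u\|_{\St}\le\e X.
\end{align*}
In view of \eqref{fac}, the first two lines bound $\delta$, and the last two bound the source term in \eqref{u}:
\begin{equation}\label{delta}
\delta+\|N^{-1/2}D_+K\|_{\St'}\ls\e(X+X^2).
\end{equation}

Apply $D$ to \eqref{phi}, and $D_+$ to \eqref{u} and \eqref{r}. By Lemma~\ref{prod}(a), every term on the right other than $N^{-1/2}D_+K$ has $L^1_tL^2$ norm $\ls\delta X$. So Lemma~\ref{str}, \eqref{init} and \eqref{delta} give
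\[
X\le LC_0^{1/2}+L\e(1+X^2)X
\]
with an absolute constant $L$. The function $X=X(T)$ is continuous, and after enlarging $L$ we have $X(0)\le LC_0^{1/2}$. Choose $c$ so that $\e(1+C_0)\le c$ implies $L\e(1+9L^2C_0)\le\frac12$. Then $X\le3LC_0^{1/2}$ implies $X\le2LC_0^{1/2}$. By continuity, the latter bound holds for all $T$. The bound on $\delta$ follows from \eqref{delta}.
\end{proof}

What remains is a linear problem with small coefficients.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\Lambda_c$ and $\Gamma_c$ are tensor products,
\[
\|D\Lambda_c\|_{\Sxy}+\|D\Gamma_c\|_{\Sxy}\ls\|D\phi\|_{\St}^2\ls C_0.
\]
Let $Z=\|D\Lambda_p\|_{\Sxy}+\|D\Gamma_p\|_{\Sxy}$. By \eqref{phi} and \eqref{lam},
\begin{equation}\label{total}
(\Sb+w)\Lambda=G:=G_0\otimes\phi+\phi\otimes G_0+G_1.
\end{equation}
Lemma~\ref{prod}(a) gives $\|G_0\|_{L^1_tH^1}\ls\delta X$, and then, with $\partial=D$,
\[
\|G\|_{L^1_tH^1}+\|G_2\|_{L^1_tH^1}\ls\delta(X^2+Z).
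\]
By \eqref{fac} and \eqref{init}, $\|\Lambda(0)\|_{H^1}+\|\Gamma_p(0)\|_{H^1}\ls1+C_0$. Apply Theorem~\ref{linear} to \eqref{total}, and Lemma~\ref{str}(b) to $D\bar\Gamma_p$. Since $\Lambda_p=\Lambda-\Lambda_c$, we obtain
\[
Z\ls1+C_0+\delta Z.
\]
As $\delta\ls c$, this gives $Z\ls1+C_0$ when $c$ is small. Letting $T\to\infty$ proves \eqref{full}, and Lemma~\ref{mult} then gives \eqref{half}.
\end{proof}

\section{Estimates for $\sh(2k)$ and $\overline{\sh(k)}\circ\sh(k)$}

\begin{proof}[Proof of Theorem~\ref{second}]
We have to bound $Y=N\|\Lambda_p\|_{\Sxy}+N\|\Gamma_p\|_{\Sxy}$. The preceding proof and \eqref{Abound} show that
\begin{equation}\label{known}
\|D\Lambda\|_{\Sxy}+\|A\Lambda\|_{\St}+\|G\|_{L^1_tH^1}\ls1+C_0.
\end{equation}
The equation for $N\Lambda_p$ contains the singular source $V_N\Lambda$. We remove it by subtracting $g\Lambda$, where $g=N(1-f^{-1})$. This term is modelled on the correlation kernel $-N(1-f)\phi\otimes\phi$ of \cite{BOS}. From \eqref{total} and $\Delta f=wf$ we get
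\[
\Sb\Lambda=G-w\Lambda,\qquad \Sb(f^{-1}\Lambda)=f^{-1}(G+2b\cdot A\Lambda).
\]
Combining these with \eqref{lam} yields
\begin{equation}\label{normal}
\Sb(N\Lambda_p-g\Lambda)=NG_1-gG+2Nf^{-1}b\cdot A\Lambda.
\end{equation}

By \eqref{fpoint}, $|g|\ls|\cdot|^{-1}*V_N$ and $N|b|\ls|\cdot|^{-2}*V_N$. Minkowski's inequality, Hardy's inequality and the fact that $|\cdot|^{-2}\in L^{3/2,\infty}(\R^3)$ therefore give
\[
\|gF\|_{L^2_y}\ls\e\|\nabla_yF\|_{L^2_y},\qquad
\|gF\|_{L^2_x}\ls\e\|\nabla_xF\|_{L^2_x},\qquad
\|Nb\|_{L^{3/2,\infty}}\ls\e.
\]
Together with \eqref{known} and \eqref{holder}, these imply
\[
\|g\Lambda\|_{\Sxy}+\|gG\|_{L^1_tL^2}+\|Nf^{-1}b\cdot A\Lambda\|_{\St'}\ls\e(1+C_0)\ls1.
\]
Lemma~\ref{prod}(a) with $\partial=1$ gives $\|NG_1\|_{L^1_tL^2}+\|NG_2\|_{L^1_tL^2}\ls\delta Y$. Applying Lemma~\ref{str} to \eqref{normal} and to $N$ times \eqref{gam}, we find $Y\ls C_1+1+\delta Y$. Hence $Y\ls C_1+1$ when $c$ is small.
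\end{proof}

\section{Estimates for the condensate}

\begin{proof}[Proof of Corollary~\ref{cond}]
Proposition~\ref{coef} bounds $\phi$ in $L^\infty_tH^1\cap L^2_tW^{1,6}$. The operator $\langle\nabla\rangle^{\frac12}$ maps $W^{1,q}$ to $L^q$ for $q=2$ and $q=6$. This gives the two endpoint pairs, and H\"older's inequality gives the others.
\end{proof}

\end{document}
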